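\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\Null}{\mathtt{null}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1\ }}

\title{Optimal Space and Truly Perfect Sampling\\ for Similarity Graph Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream of $n$ items of $b$ bits each, together with a similarity function, defines a weighted graph with degrees $d_1,\dots,d_n$. Zhang~\cite{Zha26} showed that $1.1$-approximating the diversity index $\DI=\sum_jd_j^{-1}$ in two passes takes $\Omega(n)$ bits. He also gave samplers with error $n^{-c}$ for the distributions proportional to $d_j^{-1}$ ($L_\DI$) and to $d_j^p$ ($L_{M_p}$).

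We strengthen all three results. First, for $1\le\alpha\le\sqrt n/6$ and $b\ge36\log n$, the space complexity of $\alpha$-approximating $\DI$ is $\Theta(nb/\alpha^2)$ bits, in one pass and in two. Second, three passes and $O(b\min\{n,\sqrt{n\log(1/\delta)}\})$ bits suffice to sample \emph{exactly} from $L_\DI$ with failure probability $\delta$. This is optimal for every $\delta\le1/2$, even with any larger constant number of passes. Third, two passes suffice to sample exactly from $L_{M_p}$, with constant failure probability, in the optimal $\Theta(bn^{p/(p+1)})$ bits. When error and failure probability are both $n^{-c}$, the two-pass complexity of $L_{M_p}$-sampling is $bn^{p/(p+1)}(\log n)^{1/(p+1)+o(1)}$ bits.
\end{abstract}

\section{Introduction}

When stream items can resemble each other without being equal, the role of an item's frequency is played by its total similarity to the stream. Liu and Zhang~\cite{LZ26} used this quantity to extend distinct elements, frequency moments and $\ell_p$-sampling to similarity graphs. Zhang~\cite{Zha26} then proved that the analogue of distinct elements needs three passes for sublinear space, and constructed samplers with inverse-polynomial error.

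Those results identify the exponent of $n$ at constant accuracy, but they leave several questions. The algorithms store whole items, whereas the lower bounds do not grow with the length of an item, so they do not rule out savings from compressing items. The samplers are slightly biased. The cost of a small failure probability is not determined. This paper answers these questions up to constant factors for the diversity index, and with a small remaining gap for degree moments.

\head{Model and problems.}
We use the model of~\cite{LZ26,Zha26}. The stream consists of $b$-bit items $\sigma_1,\dots,\sigma_n$, and its positions $j\in[n]$ are the \emph{nodes}. A known symmetric function $sim$, with values in $[0,1]$ and $sim(x,x)=1$, gives weights $w(i,j)=sim(\sigma_i,\sigma_j)$ and degrees $d_j=\sum_iw(i,j)\in[1,n]$. We consider three problems.
\begin{itemize}
\item \emph{Diversity index.} Output an $\alpha$-approximation of $\DI=\sum_jd_j^{-1}$, that is, a value in $[\DI/\alpha,\alpha\DI]$.
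\item \emph{$L_\DI$-sampling.} Output node $j$ with probability $d_j^{-1}/\DI$.
\item \emph{$L_{M_p}$-sampling.} For a fixed $p>0$, output $j$ with probability $d_j^p/M_p$, where $M_p=\sum_jd_j^p$.
\end{itemize}

\begin{definition}
A sampler returns a node or $\Null$, and its \emph{failure probability} is the probability of $\Null$. It is \emph{$\delta$-perfect} if it fails with probability at most $\delta$ and, given that it does not fail, its output is within total variation distance $\delta$ of the target. It is \emph{truly perfect} if this distance is zero.
\end{definition}

Throughout, $n$ is known and sufficiently large, $\log$ is to base $2$, and $b\ge36\log n$. Similarity values are multiples of $2^{-b}$, and a word has $O(b)$ bits. Space is the worst-case memory carried from one arrival to the next; we do not bound running time. As in the real-RAM model of~\cite{Zha26}, an algorithm may toss coins of any real bias. Our lower bounds hold against such algorithms, and they use Boolean similarity functions.

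\head{Our results.}
There is one result for each problem.

\head{Result 1: The two-pass complexity of the diversity index.}
For $1\le\alpha\le\sqrt n/6$, an $\alpha$-approximation in two passes requires $\Omega(nb/\alpha^2)$ bits, and one pass achieves this bound (Theorem~\ref{thm:main}). So a second pass saves at most a constant factor, and for constant $\alpha$ it is optimal to store the entire stream. The bound in~\cite{Zha26} is $\Omega(n)$ for a $1.1$-approximation. For the $O(\log n)$-bit items considered there, ours is $\Omega(n\log n)$.

\head{Result 2: Optimal truly perfect $L_\DI$-sampling.}
We give a three-pass truly perfect sampler with failure probability $\delta$ that uses $O(\min\{n,\sqrt{n\log(1/\delta)}\})$ words (Theorem~\ref{thm:DI-upper}). A matching lower bound holds for any constant number of passes, even for $\delta$-perfect samplers once $\delta$ is below an absolute constant (Theorem~\ref{thm:DI-lower}). For $\delta=n^{-c}$ the complexity is therefore $\Theta(b\sqrt{n\log n})$ bits. The bounds in~\cite{Zha26} are $O(b\sqrt n\log n)$, with nonzero error, and $\Omega(\sqrt n)$. We also raise the two-pass lower bound from $\Omega(n/\log^2n)$ to $\Omega(nb)$.

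\head{Result 3: Two-pass $L_{M_p}$-sampling.}
The $n^{-c}$-perfect sampler of~\cite{Zha26} uses $O(n^{p/(p+1)}\log n)$ words. We improve it in two ways, both in two passes. Theorem~\ref{thm:Mp-exact} gives a truly perfect sampler with $O(n^{p/(p+1)}\log(1/\delta))$ words. Theorem~\ref{thm:Mp-perfect} gives an $n^{-c}$-perfect sampler with
\[
O\bigl(n^{\frac p{p+1}}(\log n)^{\frac1{p+1}}(\log\log n)^{\frac p{p+1}}\bigr)
\]
words. By Theorem~\ref{thm:Mp-lower}, the first is optimal for constant $\delta$, and the second is optimal up to its $\log\log n$ factor. We do not know whether that factor is needed, and we do not determine the dependence on $\delta$ for truly perfect $L_{M_p}$-samplers.

\head{Related work.}
\emph{Similarity graphs.} The closest work is~\cite{Zha26}. We keep the three-party layout of its lower bound and its use of dummy nodes. From~\cite{LZ26,Zha26} we take the plan of sampling witnesses in the first pass and correcting by rejection afterwards. Cormode, Dark and Konrad~\cite{CDK18} found an inverse-square dependence on the approximation factor for the Caro--Wei bound, the Boolean case of $\DI$, in one-pass streams that list the edges explicitly.

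\smallskip\noindent\emph{Exact sampling.} Jayaram, Woodruff and Zhou~\cite{JWZ22} introduced truly perfect samplers for frequency vectors. With degree and neighbor queries, Eden and Rosenbaum~\cite{ER18} reach heavy vertices as random neighbors of sampled vertices, a step that we also use. Eden, Narayanan and T\v{e}tek~\cite{ENT23} made that edge sampler exact through the Bernoulli factory of~\cite{NP05}, which also appears in~\cite{Zha26}. That factory has no worst-case bound on its number of coins, and we do not use it.

\smallskip\noindent\emph{Communication complexity.} Lemma~\ref{lem:tail} is in the spirit of the richness method~\cite{MNSW98}. Lemma~\ref{lem:parity} relies on tensorization of hypercontractive inequalities~\cite{Bec75}; see~\cite{BRW08} for earlier uses of hypercontractivity in communication lower bounds.

\head{Roadmap.}
Sections~\ref{sec:two}, \ref{sec:DI} and~\ref{sec:Mp} prove Results 1, 2 and 3. Appendix~\ref{sec:prelim} states the standard tools.

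\section{A Tight Two-Pass Lower Bound for Diversity-Index Estimation}
\label{sec:two}

\begin{theorem}\label{thm:main}
Let $1\le\alpha\le\sqrt n/6$. There is a Boolean similarity function on $b$-bit items for which every two-pass algorithm that $\alpha$-approximates $\DI$ with probability at least $0.51$ uses $\Omega(nb/\alpha^2)$ bits. For every similarity function, one pass and $O(nb/\alpha^2)$ bits suffice.
\end{theorem}

\subsection{Proof Overview}

In the Two-Step Indexing problem of~\cite{Zha26}, Charlie selects one of Bob's pointers, which selects one of Alice's bits. Duplicating nodes in that construction gives $\Omega(n/\alpha^2)$. The difficulty is the factor $b$: giving Alice more bits is not enough, because Bob can afford to send all his pointers.

We instead give Bob points of a vector space and Alice hyperplanes, and ask whether the selected point avoids every hyperplane. After a short first message from Bob, this point still has high entropy. We show that only a $2^{-\Omega(mb)}$ fraction of the lists of $m$ hyperplanes are avoided noticeably more often than average by a given high-entropy point. A union bound over transcripts finishes the proof.

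\subsection{The Communication Problem}
\label{sec:gadget}

Let $2\le q\le n$ be a power of two and let $t=\lfloor b/(2\log q)\rfloor$. Put $\cY=\mathbb F_q^t$, $\cX=\mathbb F_q^t\times\mathbb F_q$ and $\beta=\log|\cY|$. Then $12\log n\le b/3\le\beta\le b/2$, and an item can hold an element of $\cX$ or $\cY$, a type, and two indices from $[n]$. For $x=(a,c)$ define $z(x,y)=\one[\langle a,y\rangle=c]$. For uniform $x$, the bits $z(x,y)$, $y\in\cY$, are pairwise independent with mean $1/q$. Hence every $\psi:\cY\to\mathbb R$ satisfies
\begin{equation}\label{eq:pair}
\E_x\Bigl[\Bigl(\sum_y\psi(y)\bigl(z(x,y)-1/q\bigr)\Bigr)^2\Bigr]\le\sum_y\psi(y)^2.
\end{equation}

\begin{definition}[Two-Step Avoidance]
Let $m=q$. Alice holds $X\in\cX^m$, Bob holds $Y\in\cY^m$, and Charlie holds $Z\in[m]$. Five messages are sent, by Alice, Bob, Charlie, Alice and Bob in this order. Charlie must then output $F(X,Y_Z)$, where $F(X,y)=\prod_{i=1}^m(1-z(X_i,y))$.
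\end{definition}

The hard distribution is uniform. Under it, $F$ has mean $\theta=(1-1/m)^m\in[1/4,1/e]$.

\begin{theorem}\label{thm:comm}
Suppose that, for some $a$, a randomized protocol for Two-Step Avoidance accepts every $1$-input with probability at least $a+0.02$ and every $0$-input with probability at most $a$. Then some message has $\Omega(mb)$ bits.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:comm}}

Fix $\eta=10^{-3}$.

\begin{lemma}\label{lem:tail}
Let $\psi:\cY\to[0,2^{-\beta/2}]$ satisfy $\sum_y\psi(y)\le1$. Then
\[
\Pr_X\Bigl[\sum_y\psi(y)(F(X,y)-\theta)>2\eta\Bigr]\le2^{-\eta m\beta/8}.
\]
\end{lemma}

\begin{proof}
The sum telescopes into $\sum_{i=1}^mD_i$, where
\[
D_i=\sum_y\psi_i(y)\Bigl(\frac1m-z(X_i,y)\Bigr),\qquad
\psi_i(y)=\psi(y)\Bigl(1-\frac1m\Bigr)^{m-i}\prod_{l<i}(1-z(X_l,y)).
\]
Since $0\le\psi_i\le\psi$, we always have $D_i\le1/m$. So if the sum exceeds $2\eta$, then more than $\eta m$ indices have $D_i>\eta/m$. By~\eqref{eq:pair} and Chebyshev's inequality,
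\[
\Pr[D_i>\eta/m\mid X_1,\dots,X_{i-1}]\le m^2\eta^{-2}2^{-\beta/2}\le2^{-\beta/4}.
\]
A union bound over sets of indices gives probability at most $2^m2^{-\eta m\beta/4}\le2^{-\eta m\beta/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Suppose that all messages have $s\le\eta m\beta/48$ bits, and let $O\in\{0,1\}$ be the output. On uniform inputs,
\begin{equation}\label{eq:cov}
\E[O\cdot(F(X,Y_Z)-\theta)]\ge0.02\,\theta(1-\theta)>3\eta.
\end{equation}
Fix the randomness so that this still holds. Let $\Pi=(\Pi_1^A,\Pi_1^B,Z,\Pi_2^A)$ consist of the first messages of Alice and Bob, the index $Z$, and Alice's second message. It takes at most $m2^{3s}$ values, and $O$ is a function of $(\Pi,Y)$. Each event $\{\Pi=\pi\}$ is a product of conditions on $X$, on $Y$ and on $Z$, and the condition on $Y$ involves only the first two messages. Thus $X$ and $Y$ are independent given $\Pi$, and
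\[
H(Y_Z\mid\Pi)=\frac1m\sum_{k=1}^mH(Y_k\mid\Pi_1^A,\Pi_1^B)\ge\frac1mH(Y\mid\Pi_1^A,\Pi_1^B)\ge\beta-\frac sm.
\]
Call $y$ \emph{heavy} for $\pi$ if $\Pr[Y_Z=y\mid\Pi=\pi]>2^{-\beta/2}$, and let $h$ be the probability that $Y_Z$ is heavy for $\Pi$. Each $\pi$ has at most $2^{\beta/2}$ heavy points, so $H(Y_Z\mid\Pi)\le1+\beta-h\beta/2$. Therefore $h\le2(1+s/m)/\beta$.

Put $\psi_\pi(y)=\Pr[Y_Z=y,\,O=1\mid\Pi=\pi]$ if $y$ is not heavy for $\pi$, and $\psi_\pi(y)=0$ otherwise. By conditional independence, the left side of~\eqref{eq:cov} is at most
\[
h+\E\Bigl[\sum_y\psi_\Pi(y)(F(X,y)-\theta)\Bigr]\le h+2\eta+m2^{3s}2^{-\eta m\beta/8}.
\]
Here we applied Lemma~\ref{lem:tail} to every $\psi_\pi$ and took a union bound. The right side is at most $2\eta+\eta/24+2/\beta+m2^{-\eta m\beta/16}$. For large $n$ this is less than $3\eta$, a contradiction.
\end{proof}

\subsection{The Reduction and a Matching Algorithm}
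\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.} Let $\gamma=\lfloor4\alpha^2\rfloor+1$, and let $m\ge2$ be the largest power of two with $3\gamma m\le n$. Alice creates $\gamma$ nodes carrying each $X_i$. Bob creates $\gamma$ nodes carrying each pair $(k,Y_k)$. Charlie creates the remaining $n-2\gamma m\ge\gamma m$ nodes, each carrying $Z$. Serial numbers make all items distinct. Apart from self-loops, the edges are as follows.
\begin{itemize}
\item Alice's nodes form a clique, and so do Charlie's.
\item Alice's node $x$ is adjacent to Bob's node $(k,y)$ when $z(x,y)=1$.
\item Bob's node $(k,y)$ is adjacent to Charlie's nodes when $k\ne Z$.
\end{itemize}
Call Bob's $\gamma$ nodes with $k=Z$ \emph{special}. Each clique contributes between $1/2$ and $1$ to $\DI$, and Bob's other nodes contribute less than $1$. If $F(X,Y_Z)=1$, the special nodes have degree $1$, so $\DI\ge\gamma>4\alpha^2$. Otherwise they have degree above $\gamma$, so $\DI\le4$. An $\alpha$-approximation separates these cases. The players simulate two passes by sending memory states, and Theorem~\ref{thm:comm} gives the bound $\Omega(mb)=\Omega(nb/\alpha^2)$.

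\emph{Upper bound.} Let $\tau=800/\alpha^2$. If $\tau\ge1$, store the stream. Otherwise put each node in a set $W$ independently with probability $\tau$, and abort if $|W|>10\tau n$. Let $\DI(W)$ be the diversity index of the induced graph. Output $\alpha D/20$, where $D=\max\{1,\DI(W)\}$.

Let $V_j=\sum_{v\in W\setminus\{j\}}w(j,v)$. Since $u^w\le1-w(1-u)$ for $u,w\in[0,1]$,
\[
\E\frac1{1+V_j}=\int_0^1\E[u^{V_j}]\,du\le\int_0^1e^{-\tau(d_j-1)(1-u)}\,du\le\frac2{\tau d_j}.
\]
So $\E[\DI(W)]\le2\DI$, and $D\le20\DI$ with probability at least $0.9$. Also $\DI(W)\ge\sum_{j\in W}1/d_j$, and this sum has mean $\tau\DI$ and variance at most $\tau\DI$. Hence $D\ge\tau\DI/40$ with probability at least $0.9$: this is trivial if $\tau\DI\le40$ and follows from Chebyshev's inequality otherwise. The algorithm aborts with probability at most $0.1$, so it is correct with probability at least $0.7$.
\end{proof}

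\section{$L_\DI$-Sampling}
\label{sec:DI}

\subsection{A Three-Pass Truly Perfect $L_\DI$-Sampler}

\head{The algorithm and intuition.}
The sampler of~\cite{Zha26} is biased when its witnesses misclassify a node. We use witnesses only to compute numbers $\ell_j$ that are \emph{always} at most $d_j$. Proposing $j$ with weight $1/\ell_j$ and accepting it with probability $\ell_j/d_j$ is then exact for every choice of witnesses.

It remains to make the $\ell_j$ large with very high probability. Uniform witnesses can miss a small set on which many degrees depend. We therefore also sample \emph{pilots}, each of which contributes one random neighbor as a witness. A pilot at position $i$ has seen every node by the time position $i$ recurs, so its witness is available to all nodes $j\ge i$ in the second pass.

Let $r=\ln(2/\delta)$ and $s=\lceil16\sqrt{nr}\rceil$. If $s>n$ we store the stream. Otherwise we run Algorithm~\ref{alg:DI}.

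\begin{algorithm}[!ht]
\caption{Truly perfect $L_\DI$-sampling}\label{alg:DI}
\DontPrintSemicolon
\emph{Pass 1.} Store independent uniform nodes $u_1,\dots,u_s$ and pilots $i_1,\dots,i_s$.\;
For each $t$, choose $v_t$ with $\Pr[v_t=v]=w(i_t,v)/d_{i_t}$, by weighted reservoir sampling over positions $i_t,\dots,n$ of Pass 1 and $1,\dots,i_t-1$ of Pass 2.\;
\emph{Pass 2.} When $j$ arrives, compute $\ell_j=\sum_{v\in W_j}w(j,v)$ for the set $W_j=\{j,u_1,\dots,u_s\}\cup\{v_t:i_t\le j\}$. Round $\ell_j$ down to a power of two $\tilde\ell_j$.\;
Maintain the set $A$ of the $s$ nodes with smallest $\ell_j$, breaking ties by position. Feed every node refused by or evicted from $A$ into $s$ independent reservoirs $J_1,\dots,J_s$ with weight $1/\tilde\ell_j$. Maintain $Z=\sum_{j\notin A}1/\tilde\ell_j$.\;
\emph{Pass 3.} Compute the degrees of the nodes in $A$ and of $J_1,\dots,J_s$. Put $B=Z+\sum_{j\in A}1/d_j$.\;
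\emph{Output.} Run trials $t=1,\dots,s$ until a node is returned. Trial $t$ returns each $j\in A$ with probability $1/(d_jB)$. With the remaining probability $Z/B$ it takes $j=J_t$ and returns it with probability $\tilde\ell_j/d_j$. If all trials fail, return $\Null$.\;
\end{algorithm}

\head{The analysis.}
Put $K=\max\{\DI,r\}$ and $T=K/\DI\ge1$. Define
\[
x_j=\frac T{T+\ell_j}\,\one[\ell_j\le d_j/2],\qquad\Phi=\sum_jx_j.
\]
We start from $W_j=\{j\}$ and reveal the triples $(u_t,i_t,v_t)$ one at a time. Let $\Phi_t$ be the value of $\Phi$ after $t$ steps. It is nonincreasing in $t$. The next lemma shows that it keeps decreasing quickly even if large decreases are truncated.

\begin{lemma}\label{lem:drift}
From any state, the decrease $\Delta$ of $\Phi$ in the next step satisfies $\E\min\{\Delta,\Phi/K\}\ge\Phi^2/(8nK)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Phi/K$ and $a_{jv}=w(j,v)\one[v\notin W_j]$. Adding $v$ to $W_j$ lowers $x_j$ by at least $a_{jv}x_j^2/(2T)$. So the step $(u,i,v)$ has $\Delta\ge\max\{G(1,u),G(i,v)\}$, where $G(i,v)=\sum_{j\ge i}a_{jv}x_j^2/(2T)$. It follows that
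\[
2n\,\E\min\{\Delta,\Lambda\}\ge\sum_v\Bigl(\min\{G(1,v),\Lambda\}+\sum_j\frac{w(j,v)}{d_j}\min\{G(j,v),\Lambda\}\Bigr).
\]
Fix $v$. The indices $j$ with $G(j,v)\le\Lambda$ form a suffix of $[n]$, so their terms $a_{jv}x_j^2/(2T)$ add up to at most $\min\{G(1,v),\Lambda\}$. Every other $j$ contributes at least $a_{jv}\Lambda/d_j$ to the inner sum. The bracket is therefore at least $\sum_ja_{jv}\min\{x_j^2/(2T),\Lambda/d_j\}$. If $x_j>0$, then $\sum_va_{jv}=d_j-\ell_j\ge d_j/2$. Using $x_j\le1$ and the AM--GM inequality, we get
\[
4n\,\E\min\{\Delta,\Lambda\}\ge\sum_j\min\Bigl\{\frac{d_jx_j^2}{2T},\Lambda\Bigr\}\ge\sum_j\Bigl(x_j\Lambda-\frac{T\Lambda^2}{2d_j}\Bigr)=\frac{\Phi^2}{2K}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:potential}
Let $\Phi^*=32nK/s$. Then $\Pr[\Phi_s>\Phi^*]\le e^{-r}$.
\end{lemma}

\begin{proof}
Since $\Phi\le n$, we may assume $\Phi^*<n$. If $\Phi_{t-1}>\Phi^*$, let
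\[
\zeta_t=K\Phi^*\,\frac{\min\{\Phi_{t-1}-\Phi_t,\ \Phi_{t-1}/K\}}{\Phi_{t-1}^2},
\]
and otherwise let $\zeta_t=1$. Then $\zeta_t\in[0,1]$, and by Lemma~\ref{lem:drift} its mean given the past is at least $\Phi^*/(8n)=4K/s$. As $e^{-x}\le1-x/2$ on $[0,1]$, we obtain $\E\exp(-\sum_t\zeta_t)\le e^{-2K}$. If $\Phi_s>\Phi^*$, then $\sum_t\zeta_t\le K\Phi^*\sum_t(1/\Phi_t-1/\Phi_{t-1})<K$. By Markov's inequality this has probability at most $e^{-K}\le e^{-r}$.
\end{proof}

\begin{theorem}\label{thm:DI-upper}
For every similarity function and every $\delta\in(0,1/2]$, there is a three-pass truly perfect $L_\DI$-sampler with failure probability at most $\delta$ that uses $O(\min\{n,\sqrt{n\log(1/\delta)}\})$ words.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:DI} stores $O(s)$ words. Condition on all triples $(u_t,i_t,v_t)$. The trials are then independent. Since $\tilde\ell_j\le d_j$, each trial returns each node $j$ with probability exactly $1/(d_jB)$. So the sampler is truly perfect.

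Suppose that $\Phi_s\le\Phi^*$. We claim that $A$ contains every node with $\ell_j<T$. If $T=1$ there is no such node. If $T>1$, then $K=r$, and each such node has $x_j>1/2$ or $d_j<2T$. Their number is at most $2\Phi^*+2T\DI=64nr/s+2r\le s$, which proves the claim. Thus every $j\notin A$ has $1/\ell_j\le2x_j/T+2/d_j$, and
\[
B\le\DI+4\Phi^*/T+4\DI\le133\,n\DI/s.
\]
A trial succeeds with probability $\DI/B$, so all trials fail with probability at most $\exp(-s^2/(133n))\le e^{-r}$. With Lemma~\ref{lem:potential}, the failure probability is at most $2e^{-r}=\delta$.
\end{proof}

\subsection{Lower Bounds for Perfect $L_\DI$-Sampling}

We use the predicate $z$ of Section~\ref{sec:gadget} in a two-party setting with any number of rounds. Alice holds $X\in\cX^k$, Bob holds $Y\in\cY^k$, and $N=\sum_iz(X_i,Y_i)$. On uniform inputs $N$ is binomial with mean $\lambda=k/q$. A sampler will give a protocol that accepts with probability close to $a/(1+N/K)$. We show that this function is more strongly correlated with the parity of $N$ than any cheap protocol is.

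\begin{lemma}\label{lem:parity}
On uniform inputs, the output $O\in\{0,1\}$ of a randomized protocol with $C$ bits of communication satisfies $|\E[O(-1)^N]|\le\exp(-1.9\lambda+8C/(q\beta))$.
\end{lemma}

\begin{proof}
Let $G=1-2z$, $T=2^{\beta/4}$, $\eta=2/(q\ln T)$ and $\rho=1/(1-\eta)\in(1,2)$. Norms refer to uniform probability measures. We first show that all real $f,g$ satisfy
\begin{equation}\label{eq:hyper}
|\E[f(x)G(x,y)g(y)]|\le e^{-1.9/q}\|f\|_\rho\|g\|_\rho.
\end{equation}
Scale so that $\|f\|_1=\|g\|_1=1$. Let $f_0=f\one[|f|\le T]$ and $a=1-\|f_0\|_1$, and define $g_0$ and $a'$ from $g$ in the same way. By~\eqref{eq:pair} and Cauchy--Schwarz,
\[
|\E[f_0(z-1/q)g_0]|\le2^{-\beta/2}\|f_0\|_2\|g_0\|_2\le2^{-\beta/2}T=1/T.
\]
We use $G=(1-2/q)-2(z-1/q)$ for the pair $(f_0,g_0)$ and $|G|=1$ for the rest. This gives
\[
|\E[fGg]|\le1-\frac2q(1-a)(1-a')+\frac2T\le\exp\Bigl(-\frac2q+\frac{2(a+a')}q+\frac2T\Bigr).
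\]
Jensen's inequality for the probability density $|f|$ gives
\[
\ln\|f\|_\rho\ge\eta\,\E[|f|\ln|f|]\ge\eta(a\ln T-1/e)=2a/q-\eta/e,
\]
and likewise for $g$. Since $2/T+2\eta/e\le0.1/q$ for large $n$, inequality~\eqref{eq:hyper} follows.

By Lemma~\ref{lem:tensor}, a rectangle $R\subseteq\cX^k\times\cY^k$ of measure $\mu(R)$ has $|\E[\one_R(-1)^N]|\le e^{-1.9\lambda}\mu(R)^{1-\eta}$. With its randomness fixed, the protocol accepts on at most $2^C$ disjoint rectangles. By concavity, $\sum_R\mu(R)^{1-\eta}\le2^{\eta C}=e^{8C/(q\beta)}$.
\end{proof}

\begin{lemma}\label{lem:recip}
Let $K\ge1$ and $1600K\le k\le n$, and let $q$ be the power of two with $100K\le k/q<200K$. Fix $a\in[1/3,1]$ and $K'\in(0,K]$. A protocol that accepts every input with probability within $e^{-400K}$ of $a/(1+N/K')$ communicates $\Omega(kb)$ bits.
\end{lemma}

\begin{proof}
Here $q\ge16$. Since $1/(1+N/K')=\int_0^1K'u^{K'-1}u^N\,du$,
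\[
\E\frac{a(-1)^N}{1+N/K'}=a\int_0^1K'u^{K'-1}\Bigl(1-\frac{1+u}q\Bigr)^kdu\ge a10^{-K}\Bigl(1-\frac{1.1}q\Bigr)^k\ge e^{-1.25\lambda}.
\]
We restricted the integral to $u\le0.1$, and then used $a10^{-K}\ge e^{-0.05\lambda}$ and $1-1.1/q\ge e^{-1.2/q}$. Hence $\E[O(-1)^N]\ge e^{-1.25\lambda}-e^{-2\lambda}\ge e^{-1.4\lambda}$. Lemma~\ref{lem:parity} now gives $C\ge k\beta/16$.
\end{proof}

Let $\delta_0=e^{-2400}/2$; we have not optimized this constant.

\begin{theorem}\label{thm:DI-lower}
A two-pass $0.1$-perfect $L_\DI$-sampler requires $\Omega(nb)$ bits. For $0<\delta\le\delta_0$, a $\kappa$-pass $\delta$-perfect $L_\DI$-sampler requires $\Omega(b\min\{n,\sqrt{n\log(1/\delta)}\}/\kappa)$ bits. For truly perfect samplers, the latter bound holds for every failure probability $\delta\le1/2$.
\end{theorem}

\begin{proof}
Take the graph of Section~\ref{sec:reduction} with $\gamma=100$. The special nodes have total $L_\DI$-probability at least $0.97$ on $1$-inputs and at most $1/2$ on $0$-inputs. A $0.1$-perfect sampler returns one of them with probability at least $0.78$ or at most $0.6$, respectively. Theorem~\ref{thm:comm} gives the first claim.

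For the second claim, let
\[
R=\lfloor\min\{\ln(1/(2\delta))/2400,\ n/10^9\}\rfloor,\qquad D=\lfloor\sqrt{n/(4R)}\rfloor,\qquad k=RD.
\]
There are $R$ isolated dummy nodes. Alice has one node for each $i\in[k]$. Bob has a clique on the other $n'=n-k-R\ge kD$ nodes, which contains disjoint blocks of $D$ nodes, one for each $i$. Alice's node $i$ is adjacent to block $i$ when $z(X_i,Y_i)=0$, and there are no further edges. With $\xi=\frac1{D+1}-\frac D{n'(n'+1)}\in[0,\frac1{D+1}]$,
\[
\DI=(R+1+k\xi)+(1-\xi)N.
\]
The first term lies in $[R,3R]$. So the dummies have total probability $R/\DI=a/(1+N/K')$, where $a\in[1/3,1]$ and $K'\le6R$. The sampler returns a dummy with probability within $2\delta\le e^{-2400R}$ of this value. Simulating it takes at most $2\kappa$ messages, each a memory state. Lemma~\ref{lem:recip} with $K=6R$ gives the bound $\Omega(kb/\kappa)=\Omega(b\sqrt{nR}/\kappa)$.

Finally, a constant number of parallel copies reduces the failure probability of a truly perfect sampler from $1/2$ to $\delta_0$.
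\end{proof}

\section{Two-Pass $L_{M_p}$-Samplers}
\label{sec:Mp}

Constants in this section may depend on $p$, and in Section~\ref{sec:perfect} also on $c$.

\subsection{Background and Technical Overview}

Rejection sampling for $d_j^p$ needs upper bounds on degrees, which a small sample cannot certify. We allow the witnesses to give a node too little weight, and we make up the deficit on uniformly sampled nodes, whose degrees are known after two passes. A large deficit arises only when the witnesses miss most of the node's neighborhood. This is rare, but once the node is stored we can simulate it by redrawing the witnesses near that node. Importance weighting then turns a rare large deficit into a frequent small one. This gives the truly perfect sampler.

Repeating it costs a factor $\log n$ for failure probability $n^{-c}$. Section~\ref{sec:perfect} avoids most of this factor. It reduces sampling to choosing uniformly among polylogarithmically many points, and then corrects for the few points that a single witness set can hide.

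\subsection{The Truly Perfect Sampler}

Let $m=\lfloor p\rfloor+1$ and $s\ge2m$. A \emph{probe} is a uniform node $v$ with a uniform mark $\omega\in\{1,\dots,2^b\}/2^b$. It \emph{hits} $j$ if $\omega\le w(j,v)$, which has probability $x_j=d_j/n$. For a list $W$ of $s$ probes, let $h_j(W)$ count those that hit $j$. Write $\mu_j=sx_j$. Define $(k)_p=\Gamma(k+1)/\Gamma(k+1-p)$ and
\[
\phi(k)=s^p(k)_p/(s)_p\quad(m\le k\le s),\qquad\phi(k)=0\quad(k<m).
\]
There is a constant $C_1$ with $\phi(k)\le C_1k^p$.

\begin{lemma}\label{lem:phi}
Let $H\sim\operatorname{Binomial}(s,x)$ and $\mu=sx>0$. Then $\E\phi(H)\le\mu^p$ and
$\E[\phi(H)\one[H\le6\mu]]\ge\mu^p-O(e^{-\mu/5})$.
\end{lemma}

\begin{proof}
We have $\E\phi(H)=\mu^pI(x)$, where
\[
I(x)=\sum_{k=m}^sc_kx^{k-p}(1-x)^{s-k},\qquad c_k=\frac{\Gamma(s+1-p)}{\Gamma(k+1-p)\,(s-k)!}.
\]
Since $(s-k)c_k=(k+1-p)c_{k+1}$, the derivative telescopes to $I'(x)=(m-p)c_mx^{m-p-1}(1-x)^{s-m}$. Also $I(1)=1$ and $c_m=O(s^{m-p})$. Hence
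\[
0\le1-I(x)\le O(1)\int_\mu^\infty u^{m-p-1}e^{-u/2}\,du=O(e^{-\mu/4}).
\]
Finally, $\E[\phi(H)\one[H>6\mu]]\le C_1\sum_{k>6\mu}k^p2^{-k}=O(e^{-\mu})$ by Lemma~\ref{lem:chernoff}.
\end{proof}

\head{The algorithm.}
Define the proposal weight and the deficit by
\[
U(h)=\lceil C_1(60h)^p\rceil\,\one[h\ge m],\qquad e_j(h)=\mu_j^p-\E\min\{\phi(H),U(h)\},
\]
where $H\sim\operatorname{Binomial}(s,x_j)$. Let $W,W',W''$ be independent lists of $s$ independent probes, and let $\chi_0,\dots,\chi_s$ be fair bits. For a node $j$, form $W^j$ from $W$ by replacing the $l$-th probe with the $l$-th probe of $W'$ whenever it hits $j$ and $\chi_0=\chi_l=1$. At a list with $h$ hits on $j$, the law of $W^j$ has density $1/L_j(h)$ with respect to the law of $W$, where
\[
\frac1{L_j(h)}=\frac12+\frac12\Bigl(1+\frac{x_j}2\Bigr)^{s-h}\Bigl(\frac{1+x_j}2\Bigr)^h.
\]

\begin{lemma}\label{lem:deficit}
There is a constant $C_2$ such that $0\le L_j(h)e_j(h)\le y_j:=C_2\min\{\mu_j^p,1\}$ for all $j$ and $h$.
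\end{lemma}

\begin{proof}
We have $L_j\le2$ and $0\le e_j\le\mu_j^p$, so it suffices to prove the bound $O(1)$ when $\mu_j\ge10m$. If $h\ge\mu_j/10$, then $U(h)\ge\phi(k)$ for all $k\le6\mu_j$, and Lemma~\ref{lem:phi} gives $e_j(h)=O(1)$. If $h<\mu_j/10$, then
$L_j(h)\le2^{h+1}(1+x_j/2)^{-s}\le2^{h+1}e^{-\mu_j/3}\le2e^{-\mu_j/4}$, and $\mu_j^pe^{-\mu_j/4}=O(1)$.
\end{proof}

Write $B(W)=\sum_jU(h_j(W))$. The sampler is Algorithm~\ref{alg:Mp}.

\begin{algorithm}[!ht]
\caption{Truly perfect $L_{M_p}$-sampling}\label{alg:Mp}
\DontPrintSemicolon
\emph{Pass 1.} Store $W,W',W''$, the bits $\chi_l$, and independent uniform nodes $v_1,\dots,v_s$.\;
\emph{Pass 2.} Compute $B(W)$, and compute $d_{v_l}$ and $B(W^{v_l})$ for every $l$. Draw a node $J$ with weight $U(h_J(W))$ by reservoir sampling.\;
\emph{Output.} Put $Q_l=\frac ns\bigl(C_2+\sum_{i\ne l}y_{v_i}\bigr)$ for $l\in[s]$.\;
Put $P_0=\dfrac{B(W)}{2(B(W)+Q_1)}\min\Bigl\{1,\dfrac{\phi(h_J(W''))}{U(h_J(W))}\Bigr\}$, or $P_0=0$ if $B(W)=0$.\;
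For $l\in[s]$, with $j=v_l$ and $h=h_j(W^j)$, put $P_l=\dfrac ns\cdot\dfrac{L_j(h)e_j(h)}{2(B(W^j)+Q_l)}$.\;
Return $J$ with probability $P_0$, each $v_l$ with probability $P_l$, and $\Null$ otherwise.\;
\end{algorithm}

\head{The analysis.}
Leaving $v_l$ out of $Q_l$ makes the expected normalizer the same for all nodes.

\begin{lemma}\label{lem:exact}
Algorithm~\ref{alg:Mp} is truly perfect, uses $O(s)$ words, and succeeds with probability $\Omega(\min\{1,(s/n)^{p+1}M_p\})$.
\end{lemma}

\begin{proof}
The lists $W^{v_l}$ can be recomputed from the stored data, so $O(s)$ words suffice. Lemma~\ref{lem:deficit} gives $P_l\le y_{v_l}/(2\sum_iy_{v_i})$ for $l\ge1$. As $P_0\le1/2$, the last step is always well defined.

Let $g(W)=\E[1/(2(B(W)+Q_1))\mid W]$. Node $j$ is returned as $J$ with probability
\[
\E\bigl[g(W)\bigl(\mu_j^p-e_j(h_j(W))\bigr)\bigr].
\]
Each $Q_l$ is distributed as $Q_1$ and is independent of $v_l$, the probes and the bits. So $j$ is returned as one of the $v_l$ with probability
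\[
\E\bigl[g(W^j)\,L_j(h_j(W^j))\,e_j(h_j(W^j))\bigr]=\E\bigl[g(W)\,e_j(h_j(W))\bigr].
\]
The total is $\mu_j^p\,\E g(W)$, which is proportional to $d_j^p$.

Let $\mathcal M=\sum_j\mu_j^p=(s/n)^pM_p$. We have $\E U(h_j(W))=O(\mu_j^p)$. For $\mu_j\ge1$ this follows from Lemma~\ref{lem:chernoff}, and for $\mu_j<1$ from $\sum_{h\ge m}h^p\mu_j^h/h!=O(\mu_j^m)$. Thus $\E[B(W)+Q_1]=O(\mathcal M+n/s)$. By Jensen's inequality, the success probability $\mathcal M\,\E g(W)$ is $\Omega(\mathcal M/(\mathcal M+n/s))$.
\end{proof}

Since $M_p\ge n$, the choice $s=\lceil n^{p/(p+1)}\rceil$ succeeds with constant probability. Returning the first success among $O(\log(1/\delta))$ independent copies proves the following.

\begin{theorem}\label{thm:Mp-exact}
For every similarity function, every fixed $p>0$ and every $\delta\in(0,1/2]$, there is a two-pass truly perfect $L_{M_p}$-sampler with failure probability at most $\delta$ that uses $O(n^{p/(p+1)}\log(1/\delta))$ words.
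\end{theorem}

\subsection{A Perfect Sampler with Nearly Optimal Space}
\label{sec:perfect}

\begin{theorem}\label{thm:Mp-perfect}
For every similarity function and all fixed $p,c>0$, there is a two-pass $n^{-c}$-perfect $L_{M_p}$-sampler that uses $O\bigl(n^{\frac p{p+1}}(\log n)^{\frac1{p+1}}(\log\log n)^{\frac p{p+1}}\bigr)$ words.
\end{theorem}

Here ``whp'' means with probability $1-O(n^{-c-1})$. Run $O(\log n)$ copies of Algorithm~\ref{alg:Mp} with $s=\lceil n^{p/(p+1)}/\ln n\rceil$, and return the first success if there is one. By Lemma~\ref{lem:exact}, there is one whp when $M_p\ge n\ln^{p+1}n$. If all copies fail, we use the independent algorithm below, which runs in parallel and aborts if it exceeds its space budget. In its analysis we may assume $M_p\le n\ln^{p+1}n$. Set
\begin{gather*}
r=2(c+2)\ln n,\qquad N=\lceil\ln^{p+3}n\rceil,\qquad\theta=4\ln(12N^2),\qquad\gamma=25(p+1),\\
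\tau=(r\theta^p/n)^{1/(p+1)},\qquad D=2\theta/\tau,\qquad D'=N\ln^2n/\tau.
\end{gather*}
The budget is $O(\tau n)$ words. Note that $rD^p=2^p\tau n$.

\head{Points.}
Node $j$ has an \emph{early side}, of degree $d_j^-=\sum_{v\le j}w(j,v)$, and a \emph{late side}, of degree $d_j^+=d_j-d_j^-$. If $j$ is first stored in Pass 2, then $d_j^+$ can still be computed exactly. Each side carries an independent Poisson process of rate $r/n$ on $(0,\infty)$. We call the coordinate of a point its \emph{height}. The late side has a cutoff $\omega_j^+$ and an effective weight $\bar\omega_j$, defined by cases.
\begin{enumerate}
\item If $d_j^+\le\gamma D$, then $\omega_j^+=\bar\omega_j=0$.
\item If $p\le1$ and $d_j^+>\gamma D$, then $\omega_j^+=\bar\omega_j=(d_j^+)^p$.
\item If $p>1$ and $\gamma D<d_j^+\le D'$, then $\omega_j^+=(d_j^++D)^p$ and $\bar\omega_j=(d_j^++\min\{d_j^-,D\})^p$. The points of this side are called \emph{uncertain}.
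\item If $p>1$ and $d_j^+>D'$, then $\omega_j^+=C_1(12d_j^+)^p$. Each point is tested with its own list of $s'=\lceil\tau n/N\rceil$ probes. If $H$ of them hit $j$, it passes with probability $\min\{1,(n/s')^p\phi(H)/\omega_j^+\}$, where $\phi$ is defined with $s'$. We put $\bar\omega_j=\omega_j^+\Pr[\text{pass}]$.
\end{enumerate}
In case 4 we have $s'd_j/n\ge\ln^2n$. So Lemma~\ref{lem:phi} gives $\bar\omega_j\le d_j^p$, and also $\bar\omega_j\ge d_j^p-1$ when $d_j^-\le D$. The early side has cutoff $\omega_j^-=d_j^p-\bar\omega_j\ge0$. In all cases, $d_j^-\le D$ implies $\omega_j^-\le((\gamma+1)D)^p$. For $p\le1$, subadditivity also gives $\omega_j^-\le(d_j^-+\gamma D)^p$.

Let $S$ be the set of points that lie below their cutoff and pass their test, if they have one. Imagine discarding each uncertain point of node $j$ independently with probability $\rho_j=1-\bar\omega_j/\omega_j^+$. The numbers of survivors at the nodes are then independent Poisson variables with means $rd_j^p/n$. \emph{Hence the node of a uniformly random survivor is an exact $L_{M_p}$ sample.}

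Call an early point \emph{safe} if its height is at most $((\gamma+1)D)^p$, and let $S_0$ be the set of safe points in $S$. Every other point of $S$ lies on a side of degree above $D$. Since $\E|S|=O(rM_p/n)=o(N)$, we have $|S|\le N$ whp. At least $n/2$ nodes are in case 1, and these have $\omega_j^-\ge1$. So $S_0\ne\emptyset$ whp.

\head{Uncertain points.}
The algorithm may not learn $d_j^-$, and then it cannot toss a coin of bias $\rho_j$. We replace these coins by Horvitz--Thompson estimators~\cite{HT52}. Make $\lambda=\lceil8r\rceil$ copies of each node. Let each copy of $v$ \emph{touch} each node $j\ge v$ independently with probability $w(j,v)$. Let $\cN_j$ list the copies that touch $j$, in stream order, truncated after $\lceil\lambda D\rceil$ entries. Whp $|\cN_j|\ge\lambda\min\{d_j^-,D\}/2$ for all $j$; fix lists with this property. Let $V$ contain each copy independently with probability $1/(\lambda D)$. An uncertain point of $j$ is \emph{known} if $V$ meets $\cN_j$. This has probability $a_j\ge\min\{d_j^-,D\}/(4D)$.

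Write $\rho_j=\rho_j^0-\nu_j$, where $\rho_j^0=1-(d_j^+)^p/\omega_j^+$. Then $0\le\rho_j^0\le p/\gamma$ and $0\le\nu_j\le p\min\{d_j^-,D\}/(\gamma D)$, so $\rho_j^0+\nu_j/a_j\le1/5$. Points inherit these numbers from their nodes. For a set $T\subseteq S$ of uncertain points, let
\[
\hat\rho(T)=\sum_{R\subseteq T}\frac{\one[\text{all of $R$ is known}]}{\Pr_V[\text{all of $R$ is known}]}\prod_{i\in R}(-\nu_i)\prod_{i\in T\setminus R}\rho_i^0.
\]
Then $\hat\rho(\emptyset)=1$ and $\E_V\hat\rho(T)=\prod_{i\in T}\rho_i$. By Harris's inequality each denominator is at least $\prod_{i\in R}a_i$, so $|\hat\rho(T)|\le5^{-|T|}$. Put $\hat\rho(T)=0$ if $T$ contains a point that is not uncertain.

For $S_0\subseteq B\subseteq S$, order $B$ uniformly at random and let $T_i$ be the set of predecessors of $i$. Define
\[
f(B)_i=\E_{\rm order}\bigl[\hat\rho(T_i)-\hat\rho(T_i\cup\{i\})\bigr]\qquad(i\in B).
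\]
These numbers sum to $1-\hat\rho(B)=1$. Since $|T_i|$ is uniform, each is at least $(1-2\sum_{k\ge1}5^{-k})/|B|\ge1/(2N)$. Moreover, $\E_Vf(S)$ is the law of the first survivor in a random order, that is, of a uniformly random survivor.

\head{Hidden points.}
Let $L=\lceil4rN\rceil$, and let $W_1,\dots,W_L$ be independent sets that contain each node independently with probability $\tau$. Only $W_1$ will be stored. For a side $e$ of degree $d_e$, let $h_e(W_i)$ be the part of $d_e$ contributed by $W_i$. We say that $W_i$ \emph{flags} $e$ if $h_e(W_i)>\theta$. Safe points are always \emph{visible}. Any other point is visible to $W_i$ if $W_i$ flags its side $e$ and, when $p\le1$, its height is at most $(2(\gamma+1)h_e(W_i)/\tau)^p$. Let $A_i$ be the set of points of $S$ visible to $W_i$.

A point of $S\setminus S_0$ has $d_e>D$, so it is visible whenever $h_e(W_i)>\tau d_e/2$. This fails with probability at most $e^{-\tau D/8}=1/(12N^2)$. By a union bound over $S$ and Lemma~\ref{lem:chernoff}, whp $A_i\ne S$ for at most $L/(2N)$ indices $i$.

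\begin{lemma}\label{lem:invert}
Under the events above, there are distributions $g(B)$ on the sets $S_0\subseteq B\subseteq S$ such that $\frac1L\sum_ig(B\cap A_i)=f(B)$. Each $g(B)$ is determined by the multiset $\{B\cap A_i\}_{i\le L}$ and the values of $f$ on subsets of $B$.
\end{lemma}

\begin{proof}
Use induction on $|B|$. Let $\varepsilon\le1/(2N)$ be the fraction of indices with $B\not\subseteq A_i$, and define
\[
(1-\varepsilon)g(B)=f(B)-\frac1L\sum_{i:\,B\not\subseteq A_i}g(B\cap A_i).
\]
The entries on the right are at least $1/(2N)-\varepsilon\ge0$, and they sum to $1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mp-perfect}]
The algorithm draws a point from $g(A_1)$ and returns its node. It returns $\Null$ if the recursion does not produce a distribution. Condition on $S$, the lists $\cN_j$ and the multiset $\{A_i\}$. These determine the events above and are independent of $V$. By symmetry, $A_1$ is a uniform member of the multiset. So the output point has law $\E_V\frac1L\sum_ig(A_i)=\E_Vf(S)$, and its node is within total variation distance $O(n^{-c-1})$ of the target. It remains to compute $g(A_1)$ within the budget whp.

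\emph{Safe points.} Pass 1 stores $W_1$, $V$, $N$ probe lists for the tests, and all safe points with their nodes. This takes $O(\tau n+rD^p)=O(\tau n)$ words whp. At most $N$ points need a test whp, and the lists are assigned to the visible ones at the end. Heights are kept to $O(\log n)$ bits, which whp changes no comparison.

\emph{Flagged sides.} Whether $W_1$ flags a side can be decided when its node arrives, in Pass 1 for an early side and in Pass 2 for a late side. Fix a small constant $\epsilon>0$. A side with $\tau d_e\le n^{-\epsilon}$ is flagged with probability at most $(en^{-\epsilon})^\theta=n^{-\omega(1)}$. The number of other sides is at most $2M_p(\tau n^\epsilon)^p=n^{1/(p+1)+\epsilon p+o(1)}$. For $p>1$ we store all flagged sides, and draw their remaining points below the cutoff at the end. For $p\le1$ we store only the flagged sides that carry a visible point, together with these points. Whp $h_e(W_1)=O(\tau d_e+r)$ for all $e$, and then the number of these points is Poisson with mean
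\[
\frac rn\cdot O\Bigl(M_p+n^{1/(p+1)+\epsilon p+o(1)}(r/\tau)^p\Bigr)\le n^{\epsilon p+o(1)}.
\]
In both cases we store at most $\tau n^{1-\Omega(1)}$ flagged sides whp.

Pass 2 computes $d_j^-$ and $d_j^+$ for nodes stored in Pass 1, and $d_j^+$ for stored late sides. This gives all the cutoffs that are needed. It also computes $h_e(W_2),\dots,h_e(W_L)$ for each stored flagged side. For this, a node's membership in these sets is drawn when it arrives and is then forgotten. Thus $A_1$ and all $A_1\cap A_i$ are available.

\emph{Known points.} This part is needed only for $p>1$. Call $j$ \emph{marked} if its late process has a point of height at most $(2D')^p$. Nodes are marked independently with probability at most $\tau n^{o(1)}$, and every node with an uncertain point in $S$ is marked. In Pass 1 we draw the mark of $j$ and its touches from $V$. We store $j$, with its first $\lceil\lambda D\rceil$ such touches, if it is marked and touched. Pass 2 completes $\cN_j$ for each stored node. If the mark of an unstored node is needed later, we redraw it from its conditional law given $V$ and the fact that the node was not stored. The uncertain points of such a node are not known. This determines $f$ on the subsets of $A_1$.

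By H\"older's inequality, any $k$ nodes have total degree at most $k^{1-1/p}M_p^{1/p}$. Applied to the nodes with a copy in $V$, this shows that whp $V$ touches only $n^{1-\Omega(1)}$ nodes. Applied again, it shows that the touched nodes have total degree $n^{1-\Omega(1)}$. Whp $|\cN_j|=O(\lambda\min\{d_j,D\})$ for all $j$. The marks are independent of $V$ and the touches. So by Lemma~\ref{lem:chernoff} the stored lists have total length $\tau n^{1-\Omega(1)}+O(r\lambda D)$ whp. This is $o(\tau n)$ because $p>1$.
\end{proof}

\subsection{Lower Bounds for Perfect $L_{M_p}$-Sampling}

\begin{theorem}\label{thm:Mp-lower}
Fix $p>0$. A one-pass $0.1$-perfect $L_{M_p}$-sampler requires $\Omega(nb)$ bits. For $0<\delta\le\delta_0$, a $\kappa$-pass $\delta$-perfect $L_{M_p}$-sampler requires
\[
\Omega\Bigl(\frac b\kappa\min\bigl\{n,\ n^{\frac p{p+1}}(\log(1/\delta))^{\frac1{p+1}}\bigr\}\Bigr)
\]
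bits. For truly perfect samplers, the latter bound holds for every failure probability $\delta\le1/2$.
\end{theorem}

\begin{proof}
For one pass, fix an integer $\gamma$ with $\gamma^p\ge100$. Alice holds $\lfloor n/(2\gamma)\rfloor$ strings of $\lfloor b/2\rfloor$ bits and creates $\gamma$ nodes for each. Bob wants bit $l$ of string $i$ and supplies the remaining nodes. They are adjacent to the nodes of string $i$ if that bit is $1$, and there are no other edges apart from self-loops. Alice's other nodes have total probability at least $0.45$ if the bit is $0$, and at most $0.01$ if it is $1$. A constant number of copies of the sampler thus solves indexing on $\Omega(nb)$ bits, and Lemma~\ref{lem:index} applies.

For $\kappa$ passes, let $C$ be a large constant and put
\[
R=\lfloor\min\{\ln(1/(2\delta))/400,\ n/C\}\rfloor,\qquad D=\lceil(n/R)^{1/(p+1)}\rceil,\qquad k=\lfloor n/(4D)\rfloor.
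\]
For each $i\in[k]$, Alice and Bob create $D$ nodes each. The two groups are completely joined if $z(X_i,Y_i)=1$, and are isolated otherwise. The other nodes, at least $n/2$ of them, are isolated dummies. Then $M_p=n+2D((D+1)^p-1)N$, where $N=\sum_iz(X_i,Y_i)$. For large $C$ we have $k\ge1600R$, and the coefficient of $N$ is at least $D^{p+1}\ge n/R$. So the dummies have total probability $a/(1+N/K')$ with $a\in[1/2,1]$ and $K'\le R$. The sampler returns a dummy with probability within $2\delta\le e^{-400R}$ of this value. Lemma~\ref{lem:recip} with $K=R$ gives $\Omega(kb/\kappa)$, which is the stated bound. The last claim follows by repetition, as in Theorem~\ref{thm:DI-lower}.
\end{proof}

\begin{thebibliography}{MNSW98}

\bibitem[Bec75]{Bec75} W.~Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.}, 102(1):159--182, 1975.

\bibitem[BRW08]{BRW08} A.~Ben-Aroya, O.~Regev, and R.~de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. In \emph{FOCS}, 2008.

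\bibitem[CDK18]{CDK18} G.~Cormode, J.~Dark, and C.~Konrad. Approximating the Caro--Wei bound for independent sets in graph streams. In \emph{ISCO}, pages 101--114, 2018.

\bibitem[ENT23]{ENT23} T.~Eden, S.~Narayanan, and J.~T\v{e}tek. Sampling an edge in sublinear time exactly and optimally. In \emph{SOSA}, 2023. arXiv:2211.04981.

\bibitem[ER18]{ER18} T.~Eden and W.~Rosenbaum. On sampling edges almost uniformly. In \emph{SOSA}, pages 7:1--7:9, 2018.

\bibitem[Har60]{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem[HT52]{HT52} D.~G. Horvitz and D.~J. Thompson. A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.}, 47:663--685, 1952.

\bibitem[JWZ22]{JWZ22} R.~Jayaram, D.~P. Woodruff, and S.~Zhou. Truly perfect samplers for data streams and sliding windows. In \emph{PODS}, pages 29--40, 2022.

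\bibitem[KNR99]{KNR99} I.~Kremer, N.~Nisan, and D.~Ron. On randomized one-round communication complexity. \emph{Comput. Complexity}, 8(1):21--49, 1999.

\bibitem[LZ26]{LZ26} K.~Liu and Q.~Zhang. Statistics of similarity graphs in node-arrival streams, 2026. arXiv:2609.04505.

\bibitem[MNSW98]{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1):37--49, 1998.

\bibitem[NP05]{NP05} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 15(1A):93--115, 2005.

\bibitem[Zha26]{Zha26} Q.~Zhang. Optimal passes and perfect sampling for similarity graph statistics, 2026. arXiv:2609.35798.

\end{thebibliography}

\appendix
\section{Preliminaries}
\label{sec:prelim}

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be Poisson or a sum of independent $[0,1]$-valued variables, with mean $\mu$. Then $\Pr[X\le\mu/2]\le e^{-\mu/8}$, and $\Pr[X\ge u]\le(e\mu/u)^u$ for $u>0$. The latter is at most $2^{-u}$ when $u\ge6\mu$.
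\end{lemma}

\begin{lemma}[Harris's inequality~\cite{Har60}]
If $V$ contains each element of a finite set independently and $E_1,\dots,E_k$ are increasing events in $V$, then $\Pr[\bigcap_iE_i]\ge\prod_i\Pr[E_i]$.
\end{lemma}

\begin{lemma}[Indexing~\cite{KNR99}]\label{lem:index}
If Alice holds $x\in\{0,1\}^k$ and Bob holds $i\in[k]$, then a single message from which Bob recovers $x_i$ with probability at least $2/3$ needs $\Omega(k)$ bits.
\end{lemma}

\begin{lemma}[Tensorization~\cite{Bec75}]\label{lem:tensor}
Let $1<\rho\le2$. For $i=1,2$, let $G_i$ be a real kernel on a product of finite probability spaces with $|\E[f(x)G_i(x,y)g(y)]|\le c_i\|f\|_\rho\|g\|_\rho$ for all real $f,g$. Then $G_1\otimes G_2$ satisfies the same inequality with constant $c_1c_2$.
\end{lemma}

\begin{proof}
Let $\rho'\ge\rho$ be the conjugate exponent. The hypothesis says that $G_i:L_\rho\to L_{\rho'}$ has norm at most $c_i$. Using Minkowski's integral inequality in the middle step,
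\[
\|G_1G_2g\|_{\rho'}\le c_1\bigl\|\,\|G_2g\|_{L_\rho(y_1)}\bigr\|_{L_{\rho'}(x_2)}\le c_1\bigl\|\,\|G_2g\|_{L_{\rho'}(x_2)}\bigr\|_{L_\rho(y_1)}\le c_1c_2\|g\|_\rho.\qedhere
\]
\end{proof}

\end{document}
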